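\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, xcolor, a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
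\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\para}[1]{\medskip\noindent\textsc{#1.}}
\DeclareMathOperator{\conv}{conv}

\title[Deformation cones of nestohedra: a short proof]{Deformation cones of nestohedra: \\ a short proof of the facet description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Padrol, Pilaud and Poullot on the facets of the deformation cones of graph associahedra and nestohedra.
In a basis of simplices, each wall-crossing inequality is a sum over the blocks that contain two given elements and lie in a given block.
An inequality is then discarded by cutting this set of blocks in two, or certified as a facet by a vector with entries in~$\{-1,0,1\}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

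The \defn{deformations} of a polytope~$Q$ are the polytopes whose normal fans coarsen that of~$Q$.
They can be added and dilated, and they form the \defn{deformation cone} of~$Q$~\cite{Pos09, PRW08}, whose interior is the \defn{type cone} of~\cite{McM73}.
When~$Q$ is simple, this cone is described in terms of the heights of the facets by one \defn{wall-crossing inequality} per edge of~$Q$~\cite{CFZ02}.
The problem is to decide which of these inequalities are needed.

For the permutahedron, the deformation cone is the cone of submodular functions~\cite{Edm70, Pos09}.
We consider two families of simple deformations of the permutahedron: the \defn{graph associahedra}~\cite{CD06}, defined from the \defn{tubes} of a graph (its non-empty connected sets of vertices), and more generally the \defn{nestohedra}~\cite{Pos09, FS05, Zel06}, defined from the \defn{blocks} of a building set.
For both families, the problem was solved by A.~Padrol, V.~Pilaud and G.~Poullot~\cite{PPP23}.

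To state their results, let~$\B$ be a building set on~$V$, and let~$\kappa(U)$ be the set of maximal blocks contained in~$U \subseteq V$.
To a height vector~$h \in \R^\B$, associate
\[
Q_h := \Big\{ q \in \R^V \;\Big|\; -\sum_{v \in V} q_v \le h_\varnothing \text{ and } \sum_{v \in B} q_v \le h_B \text{ for all } B \in \B \Big\},
\]
where~$h_\varnothing$ is determined by the equation~$h_\varnothing + \sum_{K \in \kappa(V)} h_K = 0$.
When~$\B$ is the set of tubes of a graph, the answer is the following.

\begin{theorem*}[\cite{PPP23}, \cref{coro:graphs} below]
The deformations of the associahedron of a graph are the polytopes~$Q_h$ for~$h$ in the cone with irredundant facet description
\[
h_{P \ssm \{u\}} + h_{P \ssm \{v\}} \ge h_P + \sum_{K \in \kappa(P \ssm \{u,v\})} h_K,
\]
where~$P$ ranges over the tubes, and~$\{u,v\}$ over the pairs in~$P$ such that~$P \ssm \{u\}$ and~$P \ssm \{v\}$ are tubes.
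\end{theorem*}

For a general building set, let~$\mu(P)$ be the set of maximal blocks strictly contained in a block~$P$.
Call~$P$ \defn{elementary} if it is not a singleton and the members of~$\mu(P)$ are pairwise disjoint.

\begin{theorem*}[\cite{PPP23}, \cref{coro:facets} below]
The deformations of the nestohedron of a building set are the polytopes~$Q_h$ for~$h$ in the cone with irredundant facet description
\begin{itemize}
\item $\sum_{B \in \mu(P)} h_B \ge h_P$ for each elementary block~$P$,
\item $h_B + h_{B'} + \sum_{K \in \kappa(P \ssm (B \cup B'))} h_K \ge h_P + \sum_{K \in \kappa(B \cap B')} h_K$ for each other non-singleton block~$P$ and each pair~$\{B,B'\}$ of distinct members of~$\mu(P)$.
\end{itemize}
\end{theorem*}

The proof in~\cite{PPP23} works with the heights.
It characterizes the exchangeable blocks, finds the blocks forced in an exchange, and deduces the wall-crossing inequalities.
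It then discards the redundant ones through identities between sets of connected components, in three cases, and certifies the others by a weighted combination of three test vectors.

We work instead with the coordinates~$y$ defined by~$h_B = -\sum_{C \subseteq B} y_C$.
The deformation cone is then cut out by the inequalities~$\sum_{C \in \I(u,v,P)} y_C \ge 0$, where~$\I(u,v,P)$ is the set of blocks~$C$ with~$\{u,v\} \subseteq C \subseteq P$.
All redundancies come from the single partition
\[
\I(u,v,P) = \I(u,v,M) \sqcup \I(u,w,P),
\]
valid for suitable~$M$ and~$w$, and each remaining inequality is the only one violated by a vector with entries in~$\{-1,0,1\}$.
The argument involves no exchanges of nested sets.
The only result on nestohedra that it uses is the classical description of their normal fans (\cref{thm:nestedFan}), which is also the starting point of~\cite{PPP23}.
A separate dictionary (\cref{prop:exchanges}) recovers the formulation of the theorem in terms of exchange frames.

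Several ingredients come from earlier work.
The coordinates~$y$ are the coefficients of a signed Minkowski sum of simplices~\cite{DK00, Pos09, ABD10}.
That the simplices of the blocks form a basis for the deformations of a nestohedron was shown in~\cite{PPP22} and generalized in~\cite{BC26}.
For the permutahedron, the inequalities on~$y$ and their irredundancy are due to J.~Kuipers, D.~Vermeulen and M.~Voorneveld~\cite{KVV10}, with a geometric proof by K.~Jochemko and M.~Ravichandran~\cite[Sect.~2]{JR22}.
\cref{prop:redundant} is the restriction of these inequalities to a building set, and we reprove it by the same local computation as in~\cite{JR22}.
Finally, the strategy of splitting along a maximal subblock and of exhibiting test vectors is that of~\cite[Sect.~3.4]{PPP23}, whose test vectors are built from the sets~$\I(u,v,P)$, described differently and denoted~$\alpha(B,B',P)$ there.
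Our contribution is to run the whole proof on these sets, indexed by two elements and a block, which removes the case analysis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Geometric preliminaries}
\label{sec:preliminaries}

This section collects the textbook facts that we need, see \cite{Zie95} and~\cite[Sect.~6.1]{CLS11}.

\subsection{Fans and support functions}

The \defn{support function} of a polytope~$Q \subset \R^V$ is~$x \mapsto \max_{q \in Q} \langle x, q \rangle$.
Its maximal domains of linearity are the maximal cones of the (outer) \defn{normal fan} of~$Q$.
The normal fan of a Minkowski sum refines those of its summands.

Given a complete fan~$\F$, a function~$\varphi : \R^V \to \R$ is \defn{$\F$-linear} if it is linear on each cone of~$\F$.
Such a function is the support function of a polytope if and only if it is convex.
This polytope is then defined by the inequalities~$\langle x, q \rangle \le \varphi(x)$, for~$x$ ranging over generators of the cones of~$\F$.

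\subsection{Deformation cone}

If~$\F$ is the normal fan of~$Q$, the deformation cone of~$Q$ is thus the cone of convex $\F$-linear functions.
A \defn{wall} of~$\F$ is a cone of codimension~$1$.
Its \defn{wall-crossing inequality} is the linear condition, unique up to a positive factor, for an $\F$-linear function to be convex across this wall.

A full-dimensional polyhedral cone is cut out by its facet-defining inequalities.
In any finite description by pairwise non-proportional inequalities, these are the ones that cannot be omitted.
A sum of two non-proportional valid inequalities never defines a facet.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Deformation cones of arbitrary nested fans}
\label{sec:nested}

Our proof is no easier for graphs, so we treat general building sets first and specialize in \cref{sec:graphs}.

\subsection{Building set, nested fan, and nestohedron}
\label{subsec:definitions}

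A \defn{building set}~$\B$ on a finite set~$V$ is a collection of non-empty subsets of~$V$, called \defn{blocks}, which contains the singletons and the union of any two intersecting blocks.
The \defn{components} of~$U \subseteq V$ are the maximal blocks contained in~$U$.
They form a partition~$\kappa(U)$ of~$U$, and~$\kappa_u(U)$ denotes the one containing~$u \in U$.
The union axiom has two immediate consequences, where~$C$ and~$P$ are blocks:
\begin{enumerate}
\item[(K)] if~$C \subseteq U$ meets~$K \in \kappa(U)$, then~$C \subseteq K$,
\item[(M)] if~$C \subseteq P$ meets~$M \in \mu(P)$ and~$C \not\subseteq M$, then~$C \cup M = P$.
\end{enumerate}

A \defn{nested set} is a set~$\N \subseteq \B$ containing~$\kappa(V)$, whose members are pairwise comparable or disjoint, and in which no union of two or more pairwise disjoint members is a block.
Write~$e_U := \sum_{u \in U} e_u$ and~$\triangle_U := \conv \set{e_u}{u \in U}$, and let~$\sigma(\N)$ be the cone generated by the vectors~$e_B$ for~$B \in \N$ and~$-e_K$ for~$K \in \kappa(V)$.

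\begin{theorem}[\cite{Pos09, FS05, Zel06}]
\label{thm:nestedFan}
The map~$\N \mapsto \sigma(\N)$ is an inclusion-preserving bijection from the nested sets to the cones of the normal fan of the Minkowski sum~$\sum_{C \in \B} (-\triangle_C)$.
\end{theorem}

This fan is the \defn{nested fan}~$\F(\B)$, and a \defn{nestohedron} is a polytope with this normal fan.
The minus sign only reflects our use of outer normal vectors.

\subsection{Minkowski coordinates}
\label{subsec:coordinates}

For~$h \in \R^\B$, define~$y \in \R^\B$ by~$h_B = -\sum_{C \subseteq B} y_C$ for all~$B \in \B$.
Here and below, $C$ ranges over blocks.
This system is triangular, so~$h \mapsto y$ is a linear bijection.
Each block contained in~$U \subseteq V$ lies in exactly one component of~$U$, so that
\begin{equation}
\label{eq:components}
\sum_{K \in \kappa(U)} h_K = -\sum_{C \subseteq U} y_C.
\end{equation}
Consider the function
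\[
\varphi_h(x) := -\sum_{C \in \B} y_C \, \min_{c \in C} x_c.
\]
It is $\F(\B)$-linear by \cref{thm:nestedFan}, since~$-\min_{c \in C} x_c$ is the support function of the summand~$-\triangle_C$.
It satisfies~$\varphi_h(e_B) = h_B$ for all~$B \in \B$, and an $\F(\B)$-linear function is determined by these values.
The deformation cone of the nestohedron is therefore
\[
\DC(\B) := \set{h \in \R^\B}{\varphi_h \text{ is convex}}.
\]
The deformation corresponding to~$h \in \DC(\B)$ is defined by~$\langle e_B, q \rangle \le h_B$ for~$B \in \B$, with equality for~$B \in \kappa(V)$.
This is the polytope~$Q_h$ of the introduction.

For distinct elements~$u,v$ of a set~$U \subseteq V$, let
\[
\I(u,v,U) := \set{C \in \B}{\{u,v\} \subseteq C \subseteq U}.
\]
This set is empty if~$u$ and~$v$ lie in distinct components of~$U$, and it equals~$\I(u,v,P)$ if they lie in the same component~$P$.
When~$P$ is a block, we call~$\I(u,v,P)$ a \defn{bundle}, and its largest member~$P$ its \defn{top}.
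We write~$y(\I) := \sum_{C \in \I} y_C$.

\begin{proposition}
\label{prop:redundant}
A vector~$h$ belongs to~$\DC(\B)$ if and only if~$y(\I) \ge 0$ for all bundles~$\I$.
\end{proposition}

\begin{proof}
Say that~$x \in \R^V$ has \defn{type}~$(u,v,U)$ if~$x_u = x_v$ is its only pair of equal coordinates and~$U = \set{w \in V}{x_w \ge x_u}$.
All types occur.
Near such a point, the function~$z \mapsto \min_{c \in C} z_c$ equals~$\min(z_u,z_v)$ if~$C \in \I(u,v,U)$, and is a fixed coordinate otherwise.
Hence, for~$z$ near~$x$,
\begin{equation}
\label{eq:local}
\varphi_h(z) = (\text{linear function of } z) - y(\I(u,v,U)) \, \min(z_u,z_v).
\end{equation}
So~$\varphi_h$ is convex near~$x$ if and only if~$y(\I(u,v,U)) \ge 0$, and the inequalities are necessary.

Conversely, if they hold, then~$\varphi_h$ is convex near each point with at most one pair of equal coordinates, and thus along any segment made of such points.
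The other points lie in finitely many subspaces of codimension~$2$, so these segments are dense among all segments.
By continuity, $\varphi_h$ is convex.
\end{proof}

The cone~$\DC(\B)$ is full-dimensional, since~$y = (1, \dots, 1)$ satisfies all these inequalities strictly.
The inequalities of distinct bundles are not proportional, since they have distinct supports.

\subsection{Frames}
\label{subsec:frames}

For distinct elements~$u,v$ of a block~$P$, the \defn{frame} of~$(u,v,P)$ is the triple~$(B,B',P)$ where
\[
B := \kappa_u(P \ssm \{v\}) \qquad\text{and}\qquad B' := \kappa_v(P \ssm \{u\}).
\]
By~(K), these two blocks have the following property:
\begin{enumerate}
\item[(F)] a block~$C \subseteq P$ which meets~$B$ but is not contained in~$B$ contains~$v$, and symmetrically with~$B'$ and~$u$.
\end{enumerate}
Our first lemma shows that a frame determines its bundle, and translates the corresponding inequality back to heights.

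\begin{lemma}
\label{lem:heights}
Let~$(B,B',P)$ be the frame of~$(u,v,P)$, and let~$R := P \ssm (B \cup B')$.
Then~$\I(u,v,P)$ consists of the blocks~$C \subseteq P$ contained in none of~$B$, $B'$ and~$R$, and
\[
y(\I(u,v,P)) = h_B + h_{B'} + \sum_{K \in \kappa(R)} h_K - h_P - \sum_{K \in \kappa(B \cap B')} h_K.
\]
\end{lemma}

\begin{proof}
None of~$B$, $B'$ and~$R$ contains both~$u$ and~$v$.
Conversely, a block~$C \subseteq P$ contained in none of them meets~$B$ or~$B'$, say~$B$.
By~(F) it contains~$v$, so it meets~$B'$, and by~(F) again it contains~$u$.
As~$R$ is disjoint from~$B \cup B'$, the formula follows from~\eqref{eq:components} by inclusion--exclusion.
\end{proof}

A frame~$(B,B',P)$ is \defn{maximal} if~$B, B' \in \mu(P)$.
Any two distinct~$B, B' \in \mu(P)$ form a frame with~$P$: by their maximality, $(B,B',P)$ is the frame of~$(u,v,P)$ for any~$u \in B \ssm B'$ and~$v \in B' \ssm B$.
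Our second lemma compares the maximal frames with a given top.

\begin{lemma}
\label{lem:maximal}
Let~$\I$ be the bundle of a maximal frame~$(B,B',P)$.
\begin{enumerate}[(i)]
\item If~$P$ is elementary, then~$\I = \{P\}$ and~$y(\I) = \sum_{M \in \mu(P)} h_M - h_P$.
\item Otherwise, $\I \cap \mu(P) = \mu(P) \ssm \{B,B'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write~$\I = \I(u,v,P)$ with~$u \in B \ssm B'$ and~$v \in B' \ssm B$.

(i) Each block strictly contained in~$P$ lies in exactly one member of~$\mu(P)$, and no member of~$\mu(P)$ contains both~$u$ and~$v$.
Both claims follow.

(ii) Suppose first that~$B$ meets~$B'$.
Then~$B \cup B' = P$ by~(M), and \cref{lem:heights} gives the claim.
In particular, all other members of~$\mu(P)$ contain~$u$ and~$v$, so that any two members of~$\mu(P)$ meet.
Now, as~$P$ is not elementary, this argument applies to at least one pair of~$\mu(P)$.
Hence all pairs meet, and it applies to all of them.
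\end{proof}

\subsection{Facets of the deformation cone}
\label{subsec:facets}

Call a frame \defn{extremal} if the inequality~$y(\I) \ge 0$ of its bundle defines a facet of~$\DC(\B)$.

\begin{theorem}
\label{thm:main}
The extremal frames are the maximal frames.
\end{theorem}

\begin{proof}
Let~$(B,B',P)$ be the frame of~$(u,v,P)$, and let~$\I := \I(u,v,P)$.

\para{Extremal $\Rightarrow$ maximal}
Suppose that the frame is not maximal, say~$B \subsetneq M$ with~$M \in \mu(P)$, and pick~$w \in P \ssm M$.
Note that~$v \in M$ by~(F).
We claim that
\begin{equation}
\label{eq:split}
\I(u,v,P) = \I(u,v,M) \sqcup \I(u,w,P).
\end{equation}
Indeed, let~$C \subseteq P$ be a block containing~$u$.
If~$C \subseteq M$, then~$w \notin C$, and~$C$ appears on either side exactly when~$v \in C$.
If~$C \not\subseteq M$, then~$v \in C$ by~(F) and~$w \in C$ by~(M), so~$C$ appears once on each side.
By~\eqref{eq:split}, the inequality of~$\I$ is the sum of the inequalities of two distinct bundles, so it does not define a facet.

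\para{Maximal $\Rightarrow$ extremal}
By \cref{prop:redundant} and the first implication, the bundles of the maximal frames suffice to describe~$\DC(\B)$.
Suppose that~$(B,B',P)$ is maximal, and set
\[
y_C := \begin{cases} -1 & \text{if } C = P, \\ 0 & \text{if } C \in \I \ssm \{P\}, \\ 1 & \text{if } C \notin \I. \end{cases}
\]
Then~$y(\I) = -1$, and it remains to see that~$y(\J) \ge 0$ for any bundle~$\J \ne \I$ of a maximal frame.
This is clear if~$P \notin \J$.
If~$P \in \J$, we need one member of~$\J$ outside~$\I$.
If the top of~$\J$ strictly contains~$P$, it is such a member.
Otherwise~$\J$ has top~$P$ and comes from a pair of~$\mu(P)$ other than~$\{B,B'\}$.
Then~$P$ is not elementary by \cref{lem:maximal}\,(i), and~$B$ or~$B'$ is such a member by \cref{lem:maximal}\,(ii).
\end{proof}

\begin{corollary}
\label{coro:facets}
The following inequalities form an irredundant facet description of~$\DC(\B)$:
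\begin{itemize}
\item $\sum_{B \in \mu(P)} h_B \ge h_P$ for each elementary block~$P$,
\item $h_B + h_{B'} + \sum_{K \in \kappa(P \ssm (B \cup B'))} h_K \ge h_P + \sum_{K \in \kappa(B \cap B')} h_K$ for each other non-singleton block~$P$ and each pair~$\{B,B'\}$ of distinct members of~$\mu(P)$.
\end{itemize}
\end{corollary}

\begin{proof}
By \cref{prop:redundant} and \cref{thm:main}, the facets are in bijection with the distinct bundles of maximal frames.
By \cref{lem:maximal}, exactly one of these has top~$P$ if~$P$ is elementary, and there is one for each pair of~$\mu(P)$ otherwise.
Their inequalities are given by \cref{lem:maximal}\,(i) and \cref{lem:heights}.
\end{proof}

\begin{example}
Let~$\B$ consist of the singletons of~$\{1,\dots,5\}$ and of~$14$, $25$, $123$, $1234$, $1235$, $12345$ (a restriction of the running example of~\cite{PPP23}).
The frame of~$(1,2,12345)$ is~$(14,25,12345)$, and \cref{lem:heights} reads
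\[
y_{123} + y_{1234} + y_{1235} + y_{12345} = h_{14} + h_{25} + h_3 - h_{12345}.
\]
This frame is not maximal.
With~$M = 1234$ and~$w = 5$, the partition~\eqref{eq:split} cuts its bundle into~$\{123, 1234\}$ and~$\{1235, 12345\}$.
\end{example}

\begin{remark}
\label{rem:normalization}
Translating~$Q_h$ only changes the coordinates~$y_{\{v\}}$ for~$v \in V$, which belong to no bundle.
So \cref{thm:main} and \cref{coro:facets} still hold if we impose~$h_K = 0$ for all~$K \in \kappa(V)$, as is done in the body of~\cite{PPP23}.
Making the inequalities strict gives the type cone.
\end{remark}

\subsection{Exchange frames}
\label{subsec:exchanges}

The facet description is now proved.
It remains to match \cref{thm:main} with its formulation in~\cite{PPP23}.
Each wall of~$\F(\B)$ separates the cones of two maximal nested sets~$\N \ne \N'$ with~$\N \ssm \{B\} = \N' \ssm \{B'\}$.
Its \defn{exchange frame} is~$(B,B',P)$, where~$P$ is the smallest member of~$\N$ strictly containing~$B$.

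\begin{proposition}
\label{prop:exchanges}
The exchange frames are the frames of \cref{subsec:frames}, and the wall-crossing inequality of a wall is the inequality of the bundle of its exchange frame.
Hence, this inequality defines a facet of~$\DC(\B)$ if and only if the exchange frame is maximal.
\end{proposition}

\begin{proof}
For~$x \in \R^V$, let~$\N(x)$ consist of the components of all level sets~$\set{w \in V}{x_w \ge t}$ for~$t \in \R$.
This is a nested set.
Indeed, it contains~$\kappa(V)$, and as the level sets form a chain, two intersecting members are comparable by~(K).
A union of several disjoint members lies in the largest of their level sets and strictly contains one of its components, so it is not a block.

The point~$x$ lies in~$\sigma(\N(x))$, as it is a multiple of~$e_V$ plus a non-negative combination of the characteristic vectors of its level sets.
If~$x$ has distinct coordinates, then~$\N(\cdot)$ is constant near~$x$, so~$\N(x)$ is maximal and~$x$ is interior to its cone.
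Therefore, each wall lies in a hyperplane~$x_u = x_v$ and has a point of some type~$(u,v,U)$ in its relative interior.

Now let~$x$ be a point of any type~$(u,v,U)$, and let~$z := x + \varepsilon e_u$ and~$z' := x + \varepsilon e_v$ for a small~$\varepsilon > 0$.
The level sets of~$z$ are those of~$x$ together with~$U \ssm \{v\}$.
The components of~$U \ssm \{v\}$ avoiding~$u$ are components of~$U \ssm \{u,v\}$, which is a level set of~$x$.
With the symmetric statements for~$z'$, we get
\[
\N(z) = \N(x) \cup \{\kappa_u(U \ssm \{v\})\}
\qquad\text{and}\qquad
\N(z') = \N(x) \cup \{\kappa_v(U \ssm \{u\})\}.
\]
If~$u$ and~$v$ lie in distinct components of~$U$, the two added blocks are components of~$U$, so~$\N(z) = \N(z')$ and no wall is crossed.
If they lie in the same component~$P$, the added blocks are the blocks~$B$ and~$B'$ of the frame of~$(u,v,P)$, and~$P$ is the smallest member of~$\N(x)$ containing~$u$ or~$v$.
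We thus cross a wall with exchange frame~$(B,B',P)$, whose inequality is~$y(\I(u,v,P)) \ge 0$ by~\eqref{eq:local}.
All frames arise since all types occur.
The last claim is then \cref{thm:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Deformation cones of graphical nested fans}
\label{sec:graphs}

The tubes of a graph~$G$ form a building set, whose nestohedra are the graph associahedra of~$G$.

\begin{corollary}
\label{coro:graphs}
For the building set~$\B$ of tubes of a graph, the inequalities
\[
h_{P \ssm \{u\}} + h_{P \ssm \{v\}} \ge h_P + \sum_{K \in \kappa(P \ssm \{u,v\})} h_K,
\]
for each tube~$P$ and each pair~$\{u,v\} \subseteq P$ such that~$P \ssm \{u\}$ and~$P \ssm \{v\}$ are tubes, form an irredundant facet description of~$\DC(\B)$.
\end{corollary}

\begin{proof}
A tube strictly contained in a tube~$P$ can be enlarged by one of its neighbors in~$P$.
Hence~$\mu(P)$ consists of the tubes of the form~$P \ssm \{v\}$ with~$v \in P$.
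Two such tubes cover~$P$, and they are disjoint only when~$|P| = 2$.
So the elementary blocks are the edges, and both families of \cref{coro:facets} take the stated form.
\end{proof}

\begin{remark}
For a graph, the frame~$(B,B',P)$ of~$(u,v,P)$ satisfies~$P = B \cup B'$, because a shortest path in~$P$ from any vertex to~$\{u,v\}$ avoids~$u$ or~$v$.
An exchange frame is thus determined by its two exchanged tubes.
By \cref{prop:exchanges}, their inequality defines a facet if and only if each of them misses exactly one vertex of their union, which is the formulation of~\cite[Sect.~2.3]{PPP23}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
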